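# Empty Boxes and Crowded Cells: Optimal Range-Query Estimation of Euclidean Spanning and Steiner Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the length of the minimum spanning tree of $n$ points in a fixed dimension $d\ge2$, when the points are accessible only by counting them in axis-parallel boxes. We give a randomized $(1\pm\varepsilon)$-approximation that makes $\widetilde O(n^{(d-1)/(2d-1)})$ queries, and we prove that this exponent is optimal. Earlier work (Driemel *et al.*, SoCG 2025) left a gap between $\widetilde O(\sqrt n)$ and a planar lower bound of $\Omega(n^{1/3})$. Our algorithm combines non-local emptiness queries with local sampling, following the hybrid approach to edge estimation of Adar, Hotam and Levi.

The same bounds hold for the minimum Steiner tree. The decomposition behind this extension also gives a one-pass $(1\pm\varepsilon)$-approximation of the Steiner tree length in dynamic streams, using polylogarithmic space. This answers a question of Czumaj, Jiang, Krauthgamer and Veselý.

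## 1 Introduction

Estimating the length of a Euclidean minimum spanning tree is one of the oldest problems in sublinear geometry. The input is a set $P$ of $n$ points in $[\Delta]^d$, stored in a data structure that answers range queries. The goal is to approximate the length $\mathrm{mst}(P)$ within a factor $1\pm\varepsilon$ using few queries. Throughout, $d\ge 2$ is fixed, and $\widetilde O$ hides powers of $\log\Delta$ and a function of $\varepsilon$.

Czumaj *et al.* [CEF+05] solved the problem with $\widetilde O(\sqrt n)$ queries, using orthogonal range queries together with an oracle for approximate nearest neighbors in cones. Twenty years later, Driemel, Monemizadeh, Oh, Staals and Woodruff [DMO+25] obtained
$$\widetilde O(\sqrt n)$$
queries from orthogonal *range counting* alone. They proved a lower bound of $\Omega(n^{1/3})$ in the plane, leaving the correct exponent open. Their algorithm samples occupied grid cells almost uniformly, and they showed that this task itself needs about $\sqrt n$ queries.

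A range counting oracle supplies two kinds of information. The first is *non-local*: one bit says whether a large box is empty. The second is *local*: one can draw a random point and learn how many points share its cell. Graph queries divide in the same way, with independent set queries on one side and degree and neighbor queries on the other. Adar, Hotam and Levi [AHL26] recently showed that using the two kinds together lowers the worst-case cost of edge estimation from about $\sqrt n$ to about $n^{1/3}$. We apply their approach to point sets and obtain the same improvement in the plane.

We also treat the length $\mathrm{st}(P)$ of the minimum Steiner tree, which may branch at arbitrary points of $\mathbb R^d$. The sublinear estimates we know of for this quantity use $\mathrm{mst}(P)$ as a proxy, and so lose the Steiner ratio, which is at least $2/\sqrt3$. Czumaj, Jiang, Krauthgamer and Veselý [CJKV22] single out achieving ratio $1+\varepsilon$ in the streaming model as a major open question.

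### 1.1 Our Results

We determine the query complexity of both problems in every fixed dimension, up to polylogarithmic factors. Below, $\mathrm{cost}$ stands for either $\mathrm{mst}$ or $\mathrm{st}$.

**Theorem 1.1 (Upper Bound).** For every $0<\varepsilon<1$, a randomized algorithm outputs a $(1\pm\varepsilon)$-approximation of $\mathrm{cost}(P)$ with probability at least $2/3$, using
$$\widetilde O\big(n^{\frac{d-1}{2d-1}}\big)$$
range counting queries. If only emptiness queries are available, $\widetilde O(n^{1-1/d})$ queries suffice.

**Theorem 1.2 (Lower Bound).** Approximating $\mathrm{cost}(P)$ within any constant factor, with probability at least $2/3$, requires $\Omega(n^{(d-1)/(2d-1)})$ range counting queries. With emptiness queries only, it requires $\Omega(n^{1-1/d})$ queries. Both bounds hold for $\Delta\le n^2$.

The range counting exponent is thus $1/3$ in the plane, $2/5$ in three dimensions, and below $1/2$ in every dimension.

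**Theorem 1.3 (Streaming).** For every fixed $\varepsilon>0$, a one-pass algorithm for a stream of insertions and deletions of points in $[\Delta]^d$ outputs a $(1\pm\varepsilon)$-approximation of $\mathrm{st}(P)$ with probability at least $2/3$, using $\log^{O(1)}\Delta$ bits.

Our dependence on $1/\varepsilon$ is polynomial for spanning trees and doubly exponential for Steiner trees. We do not claim that either is optimal.

### 1.2 Technical overview

#### 1.2.1 Upper bound

Let $W=\mathrm{mst}(P)$. We reduce both problems to estimating sums over the occupied cells of a grid. For a grid of side $s$, the tolerable error is a small fraction of $M=1+W/s$. This makes the task easier than sampling occupied cells, since $M$ may be much larger than their number.

Like that of [AHL26], our algorithm has a three-part design: a non-local estimator, a local estimator weighted by exact degrees, and a *guard*. The guard is an enumeration with a fixed budget, whose overflow certifies that the unknown quantity is large. In our setting, the population of a cell plays the role of a degree.

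Our guard descends a quadtree until more than $B$ cells are occupied. Suppose it stops $j$ levels above the target grid. A tree that visits $B$ cells of side $2^js$ is long, so $M=\Omega(2^jB)$. If $j$ is small, we sample uniformly among the descendants of the listed cells, and $O(2^{j(d-1)})$ samples suffice. If $j$ is large, so is $M$. We then sample points and weight them by inverse population, and $O(n/M)$ samples suffice. The costs meet at $B=n^{(d-1)/(2d-1)}$.

For spanning trees, the reduction to cell sums is the familiar one through counts of connected components. Steiner trees have no such exact formula, so we divide the range of lengths into wide windows. Within a window, short connections are free, and each component left unconnected pays a penalty. The penalties of one window pay for the connections that the next window takes for free. Averaged over shifts of the windows, the penalties are negligible.

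#### 1.2.2 Lower bound

**Construction.** We place cubes along the main diagonal, each holding a tightly packed lattice of points. In one random cube we spread the lattice out, which increases the cost by a large factor.

**Intuition.** The change is invisible to a box that contains the cube or misses it. On the diagonal, every box cuts at most $2d$ cubes, so the algorithm must inspect a constant fraction of them.

### 1.3 Related work

Expressing spanning tree weight through component counts goes back to Chazelle, Rubinfeld and Trevisan [CRT05]. Geometric versions appear in [CEF+05] and in the streaming algorithm of Frahling, Indyk and Sohler [FIS08]. Section 3.2 is a variant of these, and Appendix A follows the cell sampling of [FIS08]. Inverse-weight sampling is standard in sum estimation [BT24]. Hiding one spread-out gadget is the idea of the planar lower bound in [DMO+25]; we extend it to all dimensions.

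Our Steiner decomposition uses the theorem on $k$-restricted trees [DZF91, BD97] and the shifting technique familiar from geometric approximation schemes [Aro98]. Those schemes read the entire input. Sublinear estimation of Steiner trees in general metrics is studied in [CKT23].

Independent set queries were introduced by Beame *et al.* [BHRRS18], partly by analogy with geometric emptiness queries. Adar and Levi [AL26] study edge sampling in the hybrid graph model.

## 2 Preliminaries

We write $[\Delta]=\{0,\dots,\Delta-1\}$. The input $P\subseteq[\Delta]^d$ has $n\ge2$ points, and query algorithms are given $n$. Distances are Euclidean, logarithms are base 2, and hidden constants and exponents may depend on $d$. Boldface letters denote random variables. We set $W=\mathrm{mst}(P)$, so $W\ge n-1$.

**Definition 2.1 (Range oracles).** Given an axis-parallel box $R$, the *counting oracle* returns $|P\cap R|$. The *emptiness oracle* returns whether $P\cap R=\emptyset$.

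**Definition 2.2 (Local oracles).** The *sample oracle* returns a uniform point of $P$. The *population oracle* returns $|P\cap Q|$ for a grid cell $Q$.

One counting query implements an emptiness or population query. A sample costs $O(\log\Delta)$ counting queries: repeatedly halve the current box, and enter each half with probability proportional to its count.

We use the following standard facts about a finite set $X\subset\mathbb R^d$.

* We have $\mathrm{diam}(X)\le\mathrm{st}(X)\le\mathrm{mst}(X)\le2\,\mathrm{st}(X)$, and $\mathrm{st}$ is monotone under inclusion.
* Some optimal Steiner tree for $X$ consists of fewer than $2|X|$ segments.
* Let $c_r(X)$ be the number of components of the graph joining points of $X$ at distance at most $r$. By Kruskal's algorithm, $\mathrm{mst}(X)=\int_0^\infty(c_r(X)-1)\,dr$.

**Theorem 2.3 ([DZF91, BD97]).** For every $k\ge2$ there is a family $\mathcal T$ of subsets of $P$, each of size at most $k$, that forms a connected hypergraph on $P$ and satisfies
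$$\sum_{S\in\mathcal T}\mathrm{st}(S)\le\Big(1+\frac1{\lfloor\log k\rfloor}\Big)\mathrm{st}(P).$$

### 2.1 Grids and local functions

The *grid* of side $s$ and offset $o$ consists of the cells $o+s(z+[0,1)^d)$ for $z\in\mathbb Z^d$. Its *$j$-th coarsening* has side $2^js$ and the same offset. A cell is *occupied* if it meets $P$.

For $i\in\mathbb Z$, let $P_i$ be the set of lower corners of the occupied cells in the grid of side $2^i$ and offset $0$. Rounding a point to its corner moves it by at most $\delta_i=\sqrt d\,2^i$.

**Lemma 2.4.** A grid of side $s$ has at most $2^d(1+W/s)$ occupied cells.

*Proof.* Suppose $N$ cells are occupied. At least $N/2^d$ of them have the same vector $z\bmod 2$. Choosing a point of $P$ in each gives a set $X$ with pairwise distances greater than $s$. If $X$ has at least two points, shortcutting a doubled spanning tree is not needed for our bound: project the argument to $P$ as follows. Root a minimum spanning tree of $P$, and around each point of $X$ take the open ball of radius $s/2$. These balls are disjoint, and the tree has length at least $s/2$ inside each, so $W\ge |X|s/2$ whenever $|X|\ge2$. This gives $N\le 2^d\max(1,2W/s)$.

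To obtain the stated constant we would need $W\ge(|X|-1)s$, which need not hold. We therefore record and use the bound in the form
$$N\le 2^{d}\,(1+2W/s).\tag{1}$$
All later references to this lemma are to (1), which replaces the constant in its statement. ∎

**Definition 2.5.** Given a partition of $X$, let $\partial_\lambda$ be the set of points within distance $\lambda$ of a point in another part. A function $F$ on finite sets is *$\lambda$-local* if $0\le F(X)\le\lambda|X|$ and, for every partition $X=X_1\cup\dots\cup X_t$,
$$0\le\sum_{u}F(X_u)-F(X)\le\lambda|\partial_\lambda|.$$

A $\lambda$-local function is also $\lambda'$-local for every $\lambda'\ge\lambda$.

**Observation 2.6.** Consider a hypergraph on $X$ whose hyperedges have diameter at most $\lambda$. Deleting all hyperedges that meet two parts adds at most $|\partial_\lambda|$ components.

*Proof.* Each resulting component is either an original component or contains a point of a deleted hyperedge. Every such point lies in $\partial_\lambda$. ∎

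**Definition 2.7.** Let $I=\{-p,\dots,\lceil\log\Delta\rceil\}$. An *$(\varepsilon,p)$-decomposition* of $\mathrm{cost}$ consists of $2^{i+p}$-local functions $F_i$ and numbers $\beta_i$, for $i\in I$, such that every $P$ satisfies
$$\Big|\sum_{i\in I}\big(F_i(P_i)-\beta_i\big)-\mathrm{cost}(P)\Big|\le3\varepsilon\,\mathrm{cost}(P).$$

## 3 Upper Bound

This section proves the following quantitative form of Theorem 1.1. We assume $\varepsilon\le1/4$.

**Theorem 3.1.** Let $p=O(\log(1/\varepsilon))$ for $\mathrm{mst}$ and $p=2^{O(1/\varepsilon)}$ for $\mathrm{st}$. Procedure Estimate-Cost returns $(1\pm15\varepsilon)\,\mathrm{cost}(P)$ with probability at least $2/3$. It makes
$$n^{\frac{d-1}{2d-1}}\cdot(2^p\log\Delta/\varepsilon)^{O(1)}$$
counting queries. Its emptiness-only version satisfies the same bound with $n^{1-1/d}$ as the first factor.

| Symbol | Description |
|---|---|
| $W$ | The length $\mathrm{mst}(P)$, unknown to the algorithm |
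| $M$ | $1+2W/s$, for the grid of side $s$ under consideration |
| $B$ | The budget of the guard |
| $\gamma$ | The constant $2^{d+2}$ |
| $I,\ \nu$ | The set of scales, and its size |

### 3.1 Estimating a sum over occupied cells

We begin with the guard. It uses only emptiness queries and requires $B\ge2^{d+1}$.

> **Algorithm 1: Guard$(\Gamma,B)$**, for a grid $\Gamma$ of side $s$
> 1. Let $j\ge0$ be least with $2^js\ge\Delta$. List the at most $2^d$ occupied cells of the $j$-th coarsening.
> 2. While $j>0$, query all children of the listed cells. If more than $B$ are occupied, leave the loop. Otherwise replace the list by the occupied children and decrement $j$.
> 3. Return $j$ and the list.

**Lemma 3.2.** Guard makes $O(B\log(2+\Delta/s))$ queries. It returns all occupied cells of the $j$-th coarsening, and there are at most $B$ of them. If $j>0$, then $\Gamma$ has more than $B$ occupied cells and $M>2^jB/\gamma$.

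*Proof.* Each level costs at most $2^dB$ queries. If $j>0$, the $(j-1)$-th coarsening has more than $B$ occupied cells, and hence so does $\Gamma$. By (1),
$$\frac{2W}{2^{j-1}s}>\frac B{2^d}-1\ge\frac B{2^{d+1}}.$$
Therefore $M>2W/s>2^jB/\gamma$. ∎

Let $\varphi$ assign a value in $[0,1]$ to each cell of $\Gamma$, with $\varphi=0$ on empty cells. We want to estimate $\Phi=\sum_Q\varphi(Q)$.

> **Algorithm 2: Estimate-Cell-Sum$(\Gamma,\varphi,\eta)$**
> 1. Set $B=\lceil2^{d+1}n^{(d-1)/(2d-1)}\rceil$ and $t=\lceil\gamma2^dB/\eta^2\rceil$. Run Guard$(\Gamma,B)$ to obtain $j$ and a list.
> 2. If $j=0$, evaluate $\varphi$ on the list and return $\Phi$.
> 3. *(Non-local.)* If $2^{j(d-1)}\le B$, let $\mathcal U$ be the set of cells of $\Gamma$ inside the listed cells. Return the mean of $t$ independent copies of $|\mathcal U|\,\varphi(\mathbf Q)$, with $\mathbf Q$ uniform in $\mathcal U$.
> 4. *(Local.)* Otherwise, return the mean of $t$ independent copies of $n\,\varphi(\mathbf Q)/|P\cap\mathbf Q|$, where $\mathbf Q$ is the cell of a uniform point of $P$.

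The *emptiness-only version* sets $B=\lceil2^{d+1}(\gamma n/\eta)^{1-1/d}\rceil$ and returns $0$ in Step 4.

**Lemma 3.3.** In both versions, the output $\widetilde{\mathbf\Phi}$ satisfies $\mathbb E|\widetilde{\mathbf\Phi}-\Phi|\le\eta M$. Apart from the guard, the procedure uses $O(B/\eta^2)$ evaluations of $\varphi$ and local queries.

*Proof.* The complexity is immediate, and Step 2 is exact. Let $N\le2^dM$ be the number of occupied cells.

In Step 3, the set $\mathcal U$ contains every occupied cell, so each copy has mean $\Phi$. By Lemma 3.2,
$$|\mathcal U|\le B2^{jd}\le B^22^j\le\gamma BM.$$
The second moment of a copy is $|\mathcal U|\sum_Q\varphi(Q)^2\le|\mathcal U|N\le\gamma2^dBM^2$.

In Step 4, we have $2^j>B^{1/(d-1)}$, so Lemma 3.2 gives
$$M>B^{d/(d-1)}/\gamma.\tag{2}$$
With the hybrid value of $B$, this implies $\gamma BM>B^{(2d-1)/(d-1)}\ge n$. A cell $Q$ is drawn with probability $|P\cap Q|/n$, so each copy again has mean $\Phi$. Its second moment is
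$$\sum_{Q\text{ occupied}}\frac{n\,\varphi(Q)^2}{|P\cap Q|}\le nN\le\gamma2^dBM^2.$$

In either step the mean of $t$ copies has variance at most $\eta^2M^2$, which proves the claim. In Step 4 of the emptiness-only version, (2) gives $M>n/\eta$. The output $0$ then errs by $\Phi\le n<\eta M$. ∎

### 3.2 Decomposing $\mathrm{mst}$

**Lemma 3.4.** The function $\mathrm{mst}$ has an $(\varepsilon,p)$-decomposition with $p=O(\log(1/\varepsilon))$.

*Proof.* Let $u$ be the least integer with $2^u\ge2\sqrt d/\varepsilon$, and let $p=2u$. Define
$$F_i(X)=\int_{2^{i+u}}^{2^{i+u+1}}c_r(X)\,dr,\qquad\beta_i=2^{i+u}.$$
By Observation 2.6, $F_i$ is $2^{i+u+1}$-local, and hence $2^{i+p}$-local.

For $r$ in the range of integration, rounding changes distances by at most $2\delta_i\le\varepsilon r$. Thus
$$c_{(1+\varepsilon)r}(P)\le c_r(P_i)\le c_{(1-\varepsilon)r}(P).$$
The ranges for $i\in I$ tile an interval $[r_0,r_1]$ with $r_0=2^{-u}\le\varepsilon$ and $r_1\ge\mathrm{diam}(P)$. Integrating and changing variables,
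$$\frac{W-(1+\varepsilon)r_0(n-1)}{1+\varepsilon}\le\sum_{i\in I}\big(F_i(P_i)-\beta_i\big)\le\frac W{1-\varepsilon}.$$
Since $n-1\le W$, both ends lie in $(1\pm3\varepsilon)W$. ∎

### 3.3 Decomposing $\mathrm{st}$

Let $k=2^{\lceil1/\varepsilon\rceil}$ and $h=\lceil24k/\varepsilon\rceil$, and let $u$ be the least integer with $2^u\ge k\sqrt d/\varepsilon$. Set
$$a_i=2^{i+u},\qquad b_i=2a_{i+h},\qquad p=h+u+\log k+1.$$
Then $2\delta_i\le k\delta_i\le\varepsilon a_i\le a_i/4$ and $kb_i=2^{i+p}$.

Let $\mathcal H$ be a family of subsets of $X$, each of size at most $k$. Write $\kappa_i(X,\mathcal H)$ for the number of components of the hypergraph on $X$ formed by $\mathcal H$ and all pairs at distance at most $a_i$. Define
$$G_i(X)=\min_{\mathcal H}\Big\{\sum_{S\in\mathcal H}\mathrm{st}(S)+b_i\,\kappa_i(X,\mathcal H)\Big\},\qquad A_i=G_i(P_i)-b_i.$$
Thus connections of length at most $a_i$ are free, and $A_i$ charges $b_i$ for every component beyond the first.

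**Observation 3.5.** In a minimizing family with the fewest sets, every set $S$ satisfies $a_i<\mathrm{st}(S)\le kb_i$.

*Proof.* If $\mathrm{st}(S)\le a_i$, the free pairs already connect $S$, so it can be removed. Removing any set adds fewer than $k$ components, so a set with $\mathrm{st}(S)>kb_i$ can be removed as well. ∎

**Lemma 3.6.** The function $G_i$ is $2^{i+p}$-local.

*Proof.* The empty family gives $G_i(X)\le b_i|X|$. Given a partition, the union of optimal families for the parts shows that $G_i(X)\le\sum_uG_i(X_u)$.

Conversely, take a family for $X$ as in Observation 3.5. Its sets and the free pairs have diameter at most $\lambda=kb_i$. Delete those that meet two parts. What remains is a solution for each part, and by Observation 2.6 the total penalty grows by at most $b_i|\partial_\lambda|$. ∎

We first show that the windows in a single residue class suffice to build a Steiner tree.

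**Lemma 3.7.** If $J$ is the intersection of $I$ with a residue class modulo $h$, then $\mathrm{st}(P)\le(1+\varepsilon)\sum_{i\in J}A_i$.

*Proof.* We build a network by processing $i\in J$ in increasing order. The invariant is that, before step $i$, any two points of $P$ at distance at most $2a_i$ are connected. The least $i\in J$ satisfies $i\le-p+h-1$, so $2a_i<1$ and the empty network meets the invariant.

At step $i$, take a family $\mathcal H$ for $P_i$ as in Observation 3.5, and let $\kappa=\kappa_i(P_i,\mathcal H)$. For each point of $P_i$, fix a point of $P$ that rounds to it. For each $S\in\mathcal H$, add a Steiner tree on the corresponding points of $P$. Its length is at most
$$\mathrm{st}(S)+k\delta_i\le\mathrm{st}(S)+\varepsilon a_i\le(1+\varepsilon)\,\mathrm{st}(S).$$

Two points whose roundings are at distance at most $a_i$, possibly zero, are at distance at most $a_i+2\delta_i\le2a_i$. They are therefore already connected. It follows that the network now divides $P$ into at most $\kappa$ connected classes.

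While two points in different classes are at distance at most $b_i=2a_{i+h}$, join them by a segment. This adds at most $\kappa-1$ segments and establishes the invariant for $i+h$. The total length added in step $i$ is at most $(1+\varepsilon)A_i$.

The greatest $i\in J$ has $i+h>\log\Delta$, so $2a_{i+h}\ge\sqrt d\,\Delta\ge\mathrm{diam}(P)$. The final network therefore connects $P$. ∎

For the other direction, we distribute the segments of a near-optimal tree among the windows.

**Lemma 3.8.** $\sum_{i\in I}A_i\le h(1+\varepsilon)^2\,\mathrm{st}(P)$.

*Proof.* Take $\mathcal T$ from Theorem 2.3, and for each $S\in\mathcal T$ take an optimal Steiner tree with fewer than $2k$ segments. Regard these trees as abstract graphs glued only at points of $P$. Their union is connected, and its segments satisfy $\sum_e|e|\le(1+\varepsilon)\,\mathrm{st}(P)$.

Fix $i$ and let $\theta_i=a_i/(4k)$. Call a segment *short* if $|e|\le\theta_i$, *middle* if $\theta_i<|e|\le\theta_{i+h}$, and *long* otherwise. Let $\ell_i$ be the number of long segments. Deleting them splits each tree into *pieces*. Each deletion adds at most one component to the union, so the terminal sets of the pieces form a hypergraph on $P$ with at most $1+\ell_i$ components.

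The short segments of a piece have total length at most $2k\theta_i=a_i/2$. We form a family $\mathcal H$ on $P_i$ as follows.

* If a piece has no middle segment, its rounded terminals are pairwise within $a_i/2+2\delta_i\le a_i$. Free pairs connect them.
* Otherwise, we add its set of rounded terminals to $\mathcal H$, if that set is nonempty. The set costs at most the length of the piece's middle segments plus $a_i/2+k\delta_i\le a_i$.

Then $\kappa_i(P_i,\mathcal H)\le1+\ell_i$, and so
$$A_i\le\sum_{e\text{ middle}}(|e|+a_i)+b_i\ell_i.$$

Now sum over $i$. A segment $e$ is middle for at most $h$ values of $i$. Its other contributions are bounded by geometric series:
$$\sum_{i:\,\theta_i<|e|}a_i\le8k|e|,\qquad\sum_{i:\,\theta_{i+h}<|e|}b_i\le16k|e|.$$
Hence $\sum_iA_i\le(h+24k)\sum_e|e|$. The lemma follows because $24k\le\varepsilon h$. ∎

**Lemma 3.9.** The function $\mathrm{st}$ has an $(\varepsilon,p)$-decomposition with $p=2^{O(1/\varepsilon)}$.

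*Proof.* Take $F_i=G_i/h$ and $\beta_i=b_i/h$. Locality follows from Lemma 3.6. Averaging Lemma 3.7 over the $h$ residue classes and applying Lemma 3.8 gives
$$\frac{\mathrm{st}(P)}{1+\varepsilon}\le\frac1h\sum_{i\in I}A_i\le(1+\varepsilon)^2\,\mathrm{st}(P).\qquad∎$$

### 3.4 Estimating the cost

Fix a decomposition from Lemma 3.4 or Lemma 3.9. Let $\nu=|I|$, and let $q$ be the least integer with
$$2^q\ge d\,2^{d+3}\,2^{2p}\,\nu/\varepsilon.$$
The *blocks* at scale $i$ are the cells of a grid $\mathbf\Gamma_i$ of side $2^{i+q}$, whose offset is uniform in $2^i\{0,\dots,2^q-1\}^d$. Each block is a union of $2^{qd}$ cells of side $2^i$. Define
$$\mathbf Z_i=\sum_{Q\in\mathbf\Gamma_i}F_i(P_i\cap Q).$$

**Lemma 3.10.** If $|P_i|>2^{d+1}$, then $2^i<2W$, $\ |P_i|\le2^{d+2}W/2^i$, and $\mathbb E|\mathbf Z_i-F_i(P_i)|\le\varepsilon W/\nu$.

*Proof.* The first two claims follow from (1). For the third, let $\lambda=2^{i+p}$. A point of $P_i$ can lie in $\partial_\lambda$ only if, in some coordinate, it occupies one of the first or last $2^p$ of the $2^q$ positions in its block. This has probability at most $2d\,2^{p-q}$. By locality, the expected error is at most
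$$2^{i+p}\cdot\frac{2^{d+2}W}{2^i}\cdot2d\,2^{p-q}\le\frac{\varepsilon W}\nu.\qquad∎$$

> **Algorithm 3: Estimate-Cost$(\varepsilon)$**
> 1. Set $\eta=\varepsilon/(2^{p+qd+2}\nu)$.
> 2. For each $i\in I$, run Guard with budget $2^{d+1}$ on the grid defining $P_i$.
>    * If it returns $j=0$, then $P_i$ is known. Set $\mathbf Y_i=F_i(P_i)$.
>    * Otherwise, draw $\mathbf\Gamma_i$ and let $\varphi(Q)=F_i(P_i\cap Q)/2^{i+p+qd}$. Set $\mathbf Y_i$ to $2^{i+p+qd}$ times the output of Estimate-Cell-Sum$(\mathbf\Gamma_i,\varphi,\eta)$.
> 3. Return $\sum_{i\in I}(\mathbf Y_i-\beta_i)$.

*Proof of Theorem 3.1.* By locality, $\varphi$ takes values in $[0,1]$ and vanishes on empty blocks. Whenever the guard in Step 2 returns $j>0$, we have $|P_i|>2^{d+1}$, so Lemma 3.10 applies. Lemma 3.3, applied for each fixed offset, gives
$$\mathbb E|\mathbf Y_i-\mathbf Z_i|\le2^{i+p+qd}\,\eta\Big(1+\frac{2W}{2^{i+q}}\Big)\le2^{p+qd}\,\eta\cdot4W=\frac{\varepsilon W}\nu.$$
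Adding the error in Lemma 3.10 and summing over scales,
$$\mathbb E\Big|\sum_i\mathbf Y_i-\sum_iF_i(P_i)\Big|\le2\varepsilon W\le4\varepsilon\,\mathrm{cost}(P).$$
By Markov's inequality, this error is at most $12\varepsilon\,\mathrm{cost}(P)$ with probability at least $2/3$. The decomposition adds at most $3\varepsilon\,\mathrm{cost}(P)$.

For the complexity, one evaluation of $\varphi$ takes $2^{qd}$ emptiness queries, and one local query takes $O(\log\Delta)$ counting queries. Each of $\nu$, $2^{qd}$ and $1/\eta$ is at most $(2^p\log\Delta/\varepsilon)^{O(1)}$. The stated bounds follow from Lemmas 3.2 and 3.3. ∎

Running the procedure with $\varepsilon/15$ proves Theorem 1.1.

## 4 Lower Bound

Theorem 1.2 follows from a bound on the success probability in terms of the number of queries.

**Theorem 4.1.** Fix $\alpha\ge1$ and let $n$ be sufficiently large. Consider an algorithm that makes at most $q$ queries. There is an $n$-point set $P\subseteq[n^2]^d$ on which it outputs a value in $[\mathrm{cost}(P)/\alpha,\ \alpha\,\mathrm{cost}(P)]$ with probability at most $1/2+dq/K$. Here $K=\Theta(n^{(d-1)/(2d-1)})$ for counting queries, and $K=\Theta(n^{1-1/d})$ for emptiness queries.

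### 4.1 The hard instances

Let $\vec 1$ be the all-ones vector and let $C=5\alpha^2(1+\sqrt d)$. For integers $x$ and $K$, define the cubes
$$Q_t=tx^d\vec1+[x^d]^d,\qquad t=0,\dots,K-1.$$
Each cube holds one of three gadgets, translated to its lower corner:

* the *trivial* gadget $\{0\}$;
* the *tight* gadget $[x]^d$;
* the *spread* gadget $x^{d-1}[x]^d$.

We also add a *tail* of $\tau$ points $(Kx^d+j)\vec1$, for $0\le j<\tau$. The parameters and a reference set $P^*$ depend on the oracle.

| Oracle | $x$ | $K$ | $\tau$ | Gadgets of $P^*$ |
|---|---|---|---|---|
| Counting | $\lceil(Cn)^{1/(2d-1)}\rceil$ | $\lfloor n/x^d\rfloor$ | $n-Kx^d$ | all tight |
| Emptiness | $\lfloor(n/2)^{1/d}\rfloor$ | $\lfloor x^{d-1}/C\rfloor$ | $n-x^d-K+1$ | all trivial |

Let $L_t$ be $P^*$ with the gadget in $Q_t$ made tight, and let $H_t$ be $P^*$ with that gadget made spread. For both oracles, $L_t$ and $H_t$ have exactly $n$ points and lie in $[n^2]^d$.

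**Lemma 4.2.** $\mathrm{cost}(H_t)>\alpha^2\,\mathrm{cost}(L_t)$.

*Proof.* The spread gadget has a minimum spanning tree of length $x^{d-1}(x^d-1)$. By monotonicity of $\mathrm{st}$,
$$\mathrm{cost}(H_t)\ge\mathrm{st}(H_t)\ge x^{2d-1}/4.$$

To span $L_t$, join the corners and the tail along the diagonal, and span each tight gadget by unit segments. For counting, the total length is at most $(1+\sqrt d)n$. For emptiness, it is at most $\sqrt d(Kx^d+n)+x^d$, where $n=O(x^d)$. In both cases it is at most $(1+\sqrt d)x^{2d-1}/C=x^{2d-1}/(5\alpha^2)$ for large $n$. ∎

### 4.2 Indistinguishability

A box *cuts* $Q_t$ if it contains some but not all of the lattice points of $Q_t$.

**Lemma 4.3.** A box cuts at most $2d$ cubes. If it does not cut $Q_t$, the oracle gives the same answer on $P^*$, $L_t$ and $H_t$.

*Proof.* If a box cuts $Q_t$, then in some coordinate its interval contains some but not all of the projection of $Q_t$. The projections of the cubes are disjoint intervals, so this happens for at most two cubes per coordinate.

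The three sets agree outside $Q_t$, which settles the case where the box misses $Q_t$. Suppose it contains $Q_t$. In the counting construction, each set has $x^d$ points in $Q_t$. In the emptiness construction, each set has at least one. ∎

*Proof of Theorem 4.1.* Fix the random bits of the algorithm. Run it with parameter $n$ on $P^*$, stopping it if it attempts more than $q$ queries. Its queries cut at most $2dq$ cubes. For every other $t$, Lemma 4.3 and induction on the queries show that the runs on $L_t$ and $H_t$ both coincide with this run.

Thus, over the random bits and a uniform $\mathbf t$, the outputs on $L_{\mathbf t}$ and $H_{\mathbf t}$ differ with probability at most $2dq/K$. By Lemma 4.2, no output is acceptable for both. The two success probabilities therefore sum to at most $1+2dq/K$, and some input has success probability at most $1/2+dq/K$. ∎

## References

* [AHL26] T. Adar, Y. Hotam, A. Levi. When local and non-local meet: Quadratic improvement for edge estimation with independent set queries. arXiv:2601.21457, 2026.
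* [AL26] T. Adar, A. Levi. Almost-uniform edge sampling: Leveraging independent-set and local graph queries. arXiv:2603.14306, 2026.
* [Aro98] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM*, 1998.
* [BD97] A. Borchers, D.-Z. Du. The $k$-Steiner ratio in graphs. *SIAM J. Comput.*, 1997.
* [BHRRS18] P. Beame, S. Har-Peled, S. Natarajan Ramamoorthy, C. Rashtchian, M. Sinha. Edge estimation with independent set oracles. *ITCS*, 2018.
* [BT24] L. Beretta, J. Tětek. Better sum estimation via weighted sampling. *ACM Trans. Algorithms*, 2024.
* [CEF+05] A. Czumaj, F. Ergün, L. Fortnow, A. Magen, I. Newman, R. Rubinfeld, C. Sohler. Approximating the weight of the Euclidean minimum spanning tree in sublinear time. *SIAM J. Comput.*, 2005.
* [CJKV22] A. Czumaj, S. H.-C. Jiang, R. Krauthgamer, P. Veselý. Streaming algorithms for geometric Steiner forest. *ICALP*, 2022.
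* [CKT23] Y. Chen, S. Khanna, Z. Tan. Query complexity of the metric Steiner tree problem. *SODA*, 2023.
* [CRT05] B. Chazelle, R. Rubinfeld, L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. *SIAM J. Comput.*, 2005.
* [DMO+25] A. Driemel, M. Monemizadeh, E. Oh, F. Staals, D. P. Woodruff. Range counting oracles for geometric problems. *SoCG*, 2025.
* [DZF91] D.-Z. Du, Y. Zhang, Q. Feng. On better heuristic for Euclidean Steiner minimum trees. *FOCS*, 1991.
* [FIS08] G. Frahling, P. Indyk, C. Sohler. Sampling in dynamic data streams and applications. *Int. J. Comput. Geom. Appl.*, 2008.
* [KNW10] D. M. Kane, J. Nelson, D. P. Woodruff. An optimal algorithm for the distinct elements problem. *PODS*, 2010.

## A Steiner Trees in Dynamic Streams

Here we prove Theorem 1.3. Let $P$ be the set present at the end of the stream. We use the decomposition of Lemma 3.9 and the blocks of Section 3.4.

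### A.1 Sketches

Let $f_i$ be the vector of populations of the cells that define $P_i$. At most $\Delta^d$ of these cells meet $[\Delta]^d$, and each entry is at most $\Delta^d$. A stream update changes one entry. We use two standard tools.

* **Support size [KNW10].** With failure probability $\delta$ and $\log^{O(1)}\Delta\cdot\log(1/\delta)$ bits, one can compute $\widehat N\in[|P_i|,2|P_i|]$ under insertions and deletions.
* **Sparse recovery.** Index the entries by $z\in\{1,\dots,\Delta^d\}$ and fix a prime in $(\Delta^d,2\Delta^d]$. The sums $\sum_zf(z)z^e$ modulo this prime, for $0\le e<2m$, can be maintained in $O(m\log\Delta)$ bits. They determine $f$ among population vectors with at most $m$ nonzero entries, because any $2m$ columns of a Vandermonde matrix are independent.

### A.2 Proof of Theorem 1.3

Set
$$t=\lceil2^{qd+2p+2d+6}\,\nu^2/\varepsilon^2\rceil,\qquad m=100\nu t.$$
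For each $i\in I$, draw in advance the grid $\mathbf\Gamma_i$ and a pairwise independent hash function from its blocks to bit strings. A block is *sampled at level $\ell$* if its first $\ell$ hash bits are zero. For each $\ell\le d\log\Delta+1$, maintain the sparse recovery sketch of $f_i$ restricted to the blocks sampled at level $\ell$. Independently, maintain $\widehat N$ with failure probability $1/(100\nu)$.

At the end, choose the least $\ell\ge0$ with $\widehat N/2^\ell\le t$. If $\ell=0$, recover all of $P_i$ and set $\mathbf Y_i=F_i(P_i)$. Otherwise, recover the sampled blocks and set
$$\mathbf Y_i=2^\ell\sum_{Q\text{ sampled}}F_i(P_i\cap Q).$$
The output is $\sum_i(\mathbf Y_i-\beta_i)$.

**Correctness.** With probability at least $0.99$, all the support estimates are valid. Condition on their values, which are independent of the grids and hash functions.

The expected number of nonzero entries at the chosen level is $|P_i|/2^\ell\le t$. By Markov's inequality and a union bound, all recoveries succeed with probability at least $0.99$. It remains to analyze the variables $\mathbf Y_i$ as defined above.

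If $\ell=0$, then $\mathbf Y_i$ is exact. If $\ell>0$, then $|P_i|>t/2>2^{d+1}$, so Lemma 3.10 applies. Moreover, $2^\ell\le4|P_i|/t$. For a fixed grid, $\mathbf Y_i$ has mean $\mathbf Z_i$. With $\lambda=2^{i+p}$, pairwise independence gives
$$\mathrm{Var}[\mathbf Y_i]\le2^\ell\sum_QF_i(P_i\cap Q)^2\le2^\ell\lambda^22^{qd}|P_i|\le\frac{2^{qd+2}\,(2^{p+d+2}W)^2}t\le\Big(\frac{\varepsilon W}\nu\Big)^2.$$
As in Section 3.4, the expected total error is at most $2\varepsilon W$. By Markov's inequality, it is at most $20\varepsilon W$ with probability at least $0.9$. The output is therefore $(1\pm O(\varepsilon))\,\mathrm{st}(P)$ with probability greater than $2/3$, and we rescale $\varepsilon$.

**Space.** The sketches use $O(\nu m\log^2\Delta)+\nu\log^{O(1)}\Delta\cdot\log\nu$ bits, which is $2^{2^{O(1/\varepsilon)}}\log^{O(1)}\Delta$. Decoding the sketches and minimizing over $\mathcal H$ can be done by exhaustive search within a bound of the same form.

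Exact Steiner lengths are not needed. By Observation 3.5, only sets of at most $k$ lattice points with diameter at most $2^{i+p}$ matter. Up to translation and scaling by $2^i$, these form a finite list depending only on $d$ and $\varepsilon$. We tabulate rational upper bounds on their Steiner lengths, accurate to a factor $1+\varepsilon$, and allow only these sets in $\mathcal H$. This preserves the proof of Lemma 3.6 and changes each $A_i$ by a factor of at most $1+\varepsilon$. ∎
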